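\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title[Prescribed degree counts in regular graphs]{A short proof of the prescribed degree-count theorem for regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Tang and Wu proved that if $2\le d\le n^{1/12-\varepsilon}$ and $n$ is large, then every $d$-regular graph on $n$ vertices has a spanning subgraph with any prescribed degree counts within $1$ of $n/(d+1)$, subject only to the necessary sum and parity conditions. We give a short proof, in which their local limit analysis is replaced by a symmetry and a count of signed permutations. The only outside tool is the bounded differences inequality. The proof also improves the exponent $1/12$ to $1/6$.
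\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. Write $m(H,i)$ for the number of vertices of degree $i$ in $H$. Alon and Wei \cite{AW} conjectured that every $d$-regular graph on $n$ vertices has a spanning subgraph $H$ with $|m(H,i)-n/(d+1)|\le2$ for all $0\le i\le d$.

The asymptotic version, $m(H,i)=(1+o(1))n/(d+1)$, was proved in successively larger ranges by Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}, Alon and Wei \cite{AW}, and Fox, Luo and Pham \cite{FLP}, and finally for all $d=o(n)$ by Montgomery, Pokrovskiy and Sudakov \cite{MPS}. Ma and Xie \cite{MX} proved the conjecture with $2d^2$ in place of $2$. They also settled the case $d=3$, as did Lu\v zar, Przyby\l o and Sot\'ak \cite{LPS}. For general $d$, the best exact result we know of is the following.

\begin{theorem}[Cao, Tang and Wu {\cite[Theorem 2.1]{CTW}}]\label{thm:ctw}
For every $\varepsilon>0$ there is $n_0$ such that the following holds. Let $G$ be a $d$-regular graph on $n\ge n_0$ vertices, where $2\le d\le n^{1/12-\varepsilon}$. Let $q_0,\dots,q_d$ be nonnegative integers such that
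\begin{equation}\label{eq:necessary}
 \sum_{i=0}^d q_i=n,\qquad \sum_{i=0}^d iq_i\ \text{ is even},
\end{equation}
and $|q_i-n/(d+1)|\le1$ for all $i$. Then $G$ has a spanning subgraph $H$ with $m(H,i)=q_i$ for all $i$. Consequently, every such $G$ has a spanning subgraph $H$ with $|m(H,i)-n/(d+1)|\le1$ for all $i$.
\end{theorem}

To our knowledge, the proof in \cite{CTW} is the only one available. We give a much shorter proof, which yields a stronger statement at no extra cost.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $G$ be a $d$-regular graph on $n\ge10^6d^6\ln d$ vertices. Let $q_0,\dots,q_d$ be integers satisfying \eqref{eq:necessary} and
\begin{equation}\label{eq:close}
 \Bigl|q_i-\frac n{d+1}\Bigr|\le\frac n{400d^4}\qquad(0\le i\le d).
\end{equation}
Then $G$ has a spanning subgraph $H$ with $m(H,i)=q_i$ for all $i$.
\end{theorem}

\subsection*{What is borrowed}
We follow the plan of \cite{CTW}: start from the random threshold subgraph of \cite{FGKP}, and correct it by adding and deleting disjoint edges whose end degrees have one of two consecutive sums. Cumulative degree counts are used in \cite{MX,CTW}. Encoding threshold graphs by signed permutations is standard; see, for example, \cite{Spiro}. No result of these papers is assumed.

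\subsection*{What is new}
There are two simplifications.

First, most of the work in \cite{CTW} goes into showing that a given edge is available for a given correction with probability $\Omega(d^{-4})$. That argument (Lemmas 3.1--3.4 there) uses a local limit theorem, Poisson approximation, hypergeometric estimates and a compactness argument with several boundary regimes. Lemma~\ref{lem:key} below replaces all of it by a direct count. The count needs no case analysis and gives the better bound $1/(32d^2)$.

Second, we make all corrections inside one matching, fixed in advance, and we compute the required number of corrections of each type by an explicit formula. A single concentration estimate then compares supply with demand. It replaces the separate discrepancy estimate, second-moment supply estimate and greedy selection of \cite[Sections 5 and 6]{CTW}.

\medskip
The only result we quote is the \emph{bounded differences inequality} \cite{McD}. If $Z$ is a function of $n$ independent random variables, and changing any one of them changes $Z$ by at most $c$, then
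\begin{equation}\label{eq:mcd}
 \Prob\bigl(|Z-\E Z|\ge\theta\bigr)\le2\exp\Bigl(-\frac{2\theta^2}{nc^2}\Bigr)\qquad(\theta>0).
\end{equation}

Throughout, $G$ is a $d$-regular graph on $n$ vertices with $d\ge2$, and $N(v)$ is the neighbourhood of $v$ in $G$.

\section{Adding and deleting edges}

For a spanning subgraph $H$ of $G$, let $t(H)\in\mathbb Z^d$ be the vector whose $j$th coordinate is the number of vertices of degree at least $j$ in $H$. Its coordinate sum is $2|E(H)|$. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$.

The \emph{type} of an edge $uv\in E(G)$ with respect to $H$ is the vector $e_i+e_j$, where $i$ and $j$ are the degrees of $u$ and $v$ in $H\cup\{uv\}$. Adding an absent edge adds its type to $t(H)$, and deleting a present edge subtracts its type.

We use only $d$ types. Let $p_1,\dots,p_{d+1}$ be the first $d+1$ terms of the sequence
\[
 d,\ 1,\ d-1,\ 2,\ d-2,\ 3,\ \dots.
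\]
Then $p_1,\dots,p_d$ is a permutation of $1,\dots,d$, we have $p_{d+1}=p_d$, and consecutive terms sum to $d$ or $d+1$. Define the distinct vectors
\[
 g_k=e_{p_k}+e_{p_{k+1}}\qquad(1\le k\le d).
\]
For $z\in\mathbb R^d$, consider the alternating sums $s_k=z_{p_k}-z_{p_{k-1}}+\dots\pm z_{p_1}$, with $s_0=0$. Define linear functions by $\lambda_k(z)=s_k$ for $1\le k<d$ and $\lambda_d(z)=s_d/2$. Then
\begin{equation}\label{eq:basis}
 z=\sum_{k=1}^d\lambda_k(z)\,g_k
 \qquad\text{and}\qquad
 |\lambda_k(z)|\le\|z\|_1 .
\end{equation}
The identity holds because, for each $\ell$, coordinate $p_\ell$ of the sum is $s_{\ell-1}+s_\ell=z_{p_\ell}$. If $z$ is an integer vector with even coordinate sum, then $s_d$ is even, so every $\lambda_k(z)$ is an integer.

\section{The random subgraph}

Give the vertices independent labels $x_v$, uniform on $(-1,1)$. Let $H_0$ be the spanning subgraph formed by the edges $uv\in E(G)$ with $x_u+x_v>0$. From now on, types are taken with respect to $H_0$.

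The degree of $v$ in $H_0$ is the number of $w\in N(v)$ with $-x_w<x_v$. As observed in \cite{AW}, the $d+1$ numbers $x_v$ and $-x_w$ $(w\in N(v))$ are in uniformly random order, so this degree is uniform on $\{0,\dots,d\}$. Thus
\begin{equation}\label{eq:mean}
 \E\,m(H_0,i)=\frac n{d+1}\qquad(0\le i\le d).
\end{equation}

\begin{lemma}\label{lem:key}
Let $uv\in E(G)$ and $1\le k\le d$. With probability at least $1/(32d^2)$, the edge $uv$ has type $g_k$ and is present in $H_0$. The same holds with ``absent from'' in place of ``present in''.
\end{lemma}

\begin{proof}
Almost surely the labels are nonzero and have distinct absolute values, and in this proof we consider only such labels. The \emph{pattern} of a set of $r$ vertices records the signs of their labels and the order of the absolute values. The $2^rr!$ patterns are equally likely, and the pattern determines the relative order of the $2r$ numbers $\pm x_w$.

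Put $U=N(u)\setminus\{v\}$, $W=N(v)\setminus\{u\}$ and $S=U\cup W\cup\{u,v\}$, and let $r=|S|\le2d$. List the numbers $-x_w$ $(w\in U)$ as $a_1<\dots<a_{d-1}$, and the numbers $-x_w$ $(w\in W)$ as $b_1<\dots<b_{d-1}$. Set $a_0=b_0=-1$ and $a_d=b_d=1$. Write $g_k=e_i+e_j$ with $i\le j$. The edge $uv$ has type $g_k$ and is present whenever
\begin{equation}\label{eq:event}
 (x_u,x_v)\in R:=(a_{i-1},a_i)\times(b_{j-1},b_j)
 \qquad\text{and}\qquad x_u+x_v>0.
\end{equation}
Whether \eqref{eq:event} holds depends only on the pattern of $S$.

Since $i+j\in\{d,d+1\}$ and $d\ge2$, we have $1\le i\le d-1$ and $d-i\in\{j-1,j\}$. So $(a_i,b_{d-i})$ is a corner of the rectangle $R$. Its coordinate sum
\[
 \sigma=a_i+b_{d-i}
\]
is nonzero, and the sign of $\sigma$ depends only on the pattern of $U\cup W$.

The two signs are equally likely. Indeed, $|U|=|W|$, so there is a permutation $\pi$ of $U\cup W$ with $\pi(U)=W$ and $\pi(W)=U$: fix $U\cap W$ and pair off $U\setminus W$ with $W\setminus U$. Replacing $x_w$ by $-x_{\pi(w)}$ for all $w\in U\cup W$ preserves the joint distribution of the labels. It turns $a_i$ into $-b_{d-i}$ and $b_{d-i}$ into $-a_i$, and hence $\sigma$ into $-\sigma$.

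Thus half of the $2^{r-2}(r-2)!$ patterns of $U\cup W$ have $\sigma>0$. Each of these extends to a pattern of $S$ satisfying \eqref{eq:event}: take any labels on $U\cup W$ with that pattern, and choose $(x_u,x_v)\in R$ close enough to the corner $(a_i,b_{d-i})$. Distinct patterns have distinct extensions, so \eqref{eq:event} has probability at least
\[
 \frac12\cdot\frac{2^{r-2}(r-2)!}{2^r\,r!}=\frac1{8r(r-1)}\ge\frac1{32d^2}.
\]
For the second assertion, require $x_u+x_v<0$ in \eqref{eq:event} and use the patterns with $\sigma<0$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Before choosing the labels, fix a maximal matching $M$ of $G$. Its $2|M|$ vertices meet all $nd/2$ edges of $G$, so $|M|\ge n/4$.

Define $T\in\mathbb Z^d$ by $T_j=q_j+\dots+q_d$. Since $\sum_iq_i=n$, it suffices to find a spanning subgraph $H$ with $t(H)=T$. Put
\[
 z=T-t(H_0).
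\]
The coordinate sum of $z$ is $\sum_iiq_i-2|E(H_0)|$, which is even, so every $\lambda_k(z)$ is an integer.

Among the edges of $M$ of type $g_k$, let $A_k$ be the number absent from $H_0$, and $P_k$ the number present. We claim that, with positive probability,
\begin{equation}\label{eq:goal}
 -P_k\le\lambda_k(z)\le A_k\qquad(1\le k\le d).
\end{equation}
This implies the theorem. For each $k$, add $\lambda_k(z)$ absent edges of $M$ of type $g_k$ if $\lambda_k(z)\ge0$, and otherwise delete $|\lambda_k(z)|$ present ones. As $M$ is a matching, adding or deleting one of its edges does not change the type of any other. By \eqref{eq:basis}, the resulting graph $H$ has
\[
 t(H)=t(H_0)+\sum_{k=1}^d\lambda_k(z)\,g_k=T.
\]

To prove the claim, let $Z$ be any one of the $2d$ random variables $A_k-\lambda_k(z)$ and $P_k+\lambda_k(z)$. We bound the probability that $Z<0$.

By \eqref{eq:close} and \eqref{eq:mean}, each coordinate of $\E z$ has absolute value at most $n/(400d^3)$. Hence $|\E\lambda_k(z)|=|\lambda_k(\E z)|\le\|\E z\|_1\le n/(400d^2)$. With Lemma~\ref{lem:key}, this gives
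\[
 \E Z\ge\frac n4\cdot\frac1{32d^2}-\frac n{400d^2}\ge\frac n{200d^2}.
\]

Changing one label $x_w$ adds or deletes at most $d$ edges of $H_0$, all incident with $w$. This moves $z$ by at most $2d$ in the $\ell_1$-norm, so by \eqref{eq:basis} it changes $\lambda_k(z)$ by at most $2d$. It can affect the type or presence of an edge of $M$ only if that edge meets $N(w)$, and there are at most $d$ such edges. So $Z$ changes by at most $3d$.

Applying \eqref{eq:mcd} with $c=3d$ and $\theta=n/(200d^2)$, we get
\[
 \Prob(Z<0)\le2\exp\Bigl(-\frac n{180000\,d^6}\Bigr)\le2d^{-5}.
\]
Therefore \eqref{eq:goal} fails with probability at most $2d\cdot2d^{-5}\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ctw}, with $1/6$ in place of $1/12$]
If $2\le d\le n^{1/6-\varepsilon}$ and $n$ is large in terms of $\varepsilon$, then $n\ge10^6d^6\ln d$. In particular $n/(400d^4)\ge1$, so Theorem~\ref{thm:main} gives the first assertion.

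For the last assertion we need one admissible vector $q$. Put $\mu=n/(d+1)\ge1$, and choose $q_0\ge\dots\ge q_d$ in $\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with sum $n$. If $\sum_iiq_i$ is odd, take $j<d$ with $q_j\ge\mu\ge q_{j+1}$, decrease $q_j$ by $1$, and increase $q_{j+1}$ by $1$. This corrects the parity, preserves the sum, and keeps every entry within $1$ of $\mu$.
\end{proof}

\end{document}
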